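\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Hodge--Riemann relations for Schur classes]{An elementary proof of the Hodge--Riemann relations for Schur classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson and Stapledon proved Hodge--Riemann relations for the Schur classes attached to a projective bundle ring with the K\"ahler package. Their proof depends on two results from the theory of variations of Hodge structure: a convexity theorem of Kashiwara--Kawai and the descent lemma of Cattani--Kaplan--Schmid. We give a short proof of the full theorem, including the equality case, which uses only real quadratic forms and textbook identities for Schur polynomials. The main new ingredient is an inequality of Alexandrov--Fenchel type for determinants of Hodge--Riemann forms.
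\end{abstract}

\maketitle

\section{Introduction}

The positivity of a vector bundle constrains its characteristic classes. Bloch and Gieseker \cite{BG71} obtained the positivity of the Chern classes of an ample bundle from the hard Lefschetz theorem on its projectivization. Fulton and Lazarsfeld \cite{FL83} extended this to all Schur classes, and Ross and Toma \cite{RT23} proved a Hodge index theorem for Schur classes. Recently, Larson and Stapledon \cite{LS26} found Hodge--Riemann relations for Schur classes in all degrees, valid in rings which need not come from a variety. Together with \cite{LP26}, their theorem shows that matroids have nonnegative Schur coefficients.

Although their theorem concerns finite-dimensional algebras, its proof calls on deep results about variations of Hodge structure. We give a self-contained proof within linear algebra.

\medskip

A \emph{Poincar\'e algebra} of degree $d$ is a finite-dimensional commutative graded $\R$-algebra $D=D^0\oplus\dots\oplus D^d$, possibly zero, with a linear map $\deg\colon D^d\to\R$ for which the pairings $D^j\times D^{d-j}\to\R$ are nondegenerate. If $u\in D^e$, then $D/\ann(u)$ is a Poincar\'e algebra of degree $d-e$, with degree map $v\mapsto\deg(uv)$. Given $\ell\in D^1$ and $j\le d/2$, an element $v\in D^j$ is \emph{primitive} if $\ell^{d-2j+1}v=0$. We call $\ell$ a \emph{Hodge--Riemann class} if, for all $j\le d/2$,
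\[
(-1)^j\deg(\ell^{d-2j}v^2)>0\quad\text{for every nonzero primitive }v\in D^j .
\]
This implies the \emph{hard Lefschetz property}: each map $\ell^{d-2j}\colon D^j\to D^{d-j}$ is injective, hence bijective. The algebra has the \emph{K\"ahler package} with respect to a nonempty open convex cone in $D^1$ if that cone consists of Hodge--Riemann classes.

Fix a Poincar\'e algebra $A$ of degree $n$, an integer $r\ge1$, and a polynomial
\[
P(X)=X^r-c_1X^{r-1}+\dots+(-1)^rc_r,\qquad c_i\in A^i.
\]
The associated \emph{projective bundle ring} is $B=A[\zeta]/(P(\zeta))$, with $\deg_B(\zeta^{r-1}v)=\deg_A(v)$ for $v\in A^n$. Define $s_i\in A^i$ and, for $\beta\in\N^q$, define $s_\beta$ by
\begin{equation}\label{eq:schur}
\sum_{i}s_iX^i=(1-c_1X+c_2X^2-\cdots)^{-1},\qquad s_\beta=\det(s_{\beta_i-i+j})_{i,j=1}^q ,
\end{equation}
where $s_i=0$ for $i<0$. When $\beta$ is a partition, $s_\beta$ is a \emph{Schur class}.

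Let $\lambda$ be a partition whose Young diagram has $k_i>0$ columns of length $m_i$, where $m_1>\dots>m_t>0$. Put $m_{t+1}=0$ and $\lambda_0=\infty$. The rows of $\lambda$ fall into \emph{blocks} $I_i=\{m_{i+1}+1,\dots,m_i\}$, and $\lambda$ is constant on each block. To the right of the $i$th block lies the rectangle
\[
R_i=\{(j,c): j\in I_i,\ \lambda_{m_i}<c\le\lambda_{m_{i+1}}\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{LS26}}]\label{thm:main}
Assume that $A$ and $B$ have the K\"ahler package with respect to $\K_A$ and $\K_A+\R_{>0}\zeta$, respectively. Take $h\in\K_A$, an element $a\in A^k$ with $0\le k\le n/2$, and a partition $\lambda$ of $n-2k$. Assume the following for each partition $\mu\supseteq\lambda$ with the same number of parts as $\lambda$.
\begin{enumerate}
\item If $\mu\subseteq\lambda\cup R_1\cup\dots\cup R_t$, then
\[
a\Big(hs_\mu+\sum_{i=1}^t i\sum_{\nu}s_\nu\Big)=0,
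\]
where $\nu$ runs over the partitions obtained by adding one box of $R_i$ to $\mu$.
\item If $\mu\nsubseteq\lambda\cup R_1\cup\dots\cup R_t$, then $as_\mu=0$.
\end{enumerate}
Then $(-1)^k\deg_A(a^2s_\lambda)\ge0$. Equality holds exactly when $as_\mu=0$ for every partition $\mu\supseteq\lambda$.
\end{theorem}

\begin{example}
For $k=0$ and $a=1$, both conditions hold for degree reasons. The conclusion $\deg_A(s_\lambda)\ge0$ is the algebraic form of the Fulton--Lazarsfeld inequality.
\end{example}

Hodge theory enters \cite{LS26} through the following two statements.

\begin{theorem}\label{thm:linear}
Let $D$ be a Poincar\'e algebra.
\begin{enumerate}
\item The convex hull of a connected set of Hodge--Riemann classes of $D$ consists of Hodge--Riemann classes.
\item Let $\ell,y\in D^1$. If $\ell$ and all $y+\eps\ell$ with $\eps>0$ are Hodge--Riemann classes of $D$, then $\ell$ is a Hodge--Riemann class of $D/\ann(y)$.
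\end{enumerate}
\end{theorem}

The first is a case of \cite[Proposition 1.2.2]{KK87}. The second is a case of the descent lemma \cite[Lemma 1.16]{CKS87}, \cite[Theorem 2.1.5]{KK87}. We prove both directly, starting from one inequality.

Let $D$ have degree $d$, and set $p_i=\dim D^i-\dim D^{i-1}$. For $u\in D^{d-2j}$, let $Q_u$ be the form $(v,w)\mapsto\deg(uvw)$ on $D^j$. Put $\disc(u)=|\det Q_u|$, computed in a fixed basis of $D^j$. Call $u$ \emph{good} if $Q_u$ is nondegenerate of signature $\sum_{i\le j}(-1)^ip_i$. For $j<0$ this holds vacuously.

\begin{proposition}\label{prop:AF}
Let $0\le j\le d/2-1$, let $u\in D^{d-2j-2}$, and let $x,y\in D^1$. If $u$, $ux^2$, $uy^2$, and $ux^2y^2$ are good, then
\[
\disc(uxy)^2\ge\disc(ux^2)\disc(uy^2).
\]
\end{proposition}

For $j=0$ and $D^0=\R$, this is the familiar Alexandrov--Fenchel, or Khovanskii--Teissier, inequality. In general, it prevents the form of a product of Hodge--Riemann classes from degenerating as the factors move apart. This gives the mixed Hodge--Riemann relations and Theorem~\ref{thm:linear}(1). Theorem~\ref{thm:linear}(2) then follows by Gaussian elimination on a block tridiagonal matrix.

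To prove Theorem~\ref{thm:main}, we adjoin variables $x_{ij}$ to $A$ to form a tower $T$ of projective bundle rings. We write down a monomial $u$ and a product $\Theta$ of Vandermonde determinants such that $a\Theta$ lies in the middle degree of $T/\ann(u)$. A single formula, \eqref{eq:key} below, shows that $a\Theta$ is primitive, computes its square, and decides when it vanishes. The theorem is the Hodge--Riemann relation for this one element.

\subsection{Relation to earlier work}
The use of fiber powers, split bundles, and Vandermonde classes is due to Larson and Stapledon, and $T$ is the ring one finds by unwinding their induction. Lemma~\ref{lem:push} and Propositions~\ref{prop:power} and~\ref{prop:split} are versions of \cite[Proposition 1.6, Theorem 1.5, and Proposition 3.12]{LS26}. We reprove them by condensed forms of the original arguments. What is new is Proposition~\ref{prop:AF}, the proof of Theorem~\ref{thm:linear}, and formula \eqref{eq:key}. The last removes the need to carry conditions (1) and (2) through an induction on $\lambda$. In particular, the commutation result \cite[Lemma 2.3]{LS26} is replaced by sorting the rows of a determinant.

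Cattani \cite{Cat08} deduced the mixed Hodge--Riemann relations from the descent lemma; we argue in the opposite direction. For algebras with two generators, McDaniel \cite{McD25} approached Cattani's theorem through total positivity. Li and Zheng \cite{LZ26} proved descent along top Chern classes, and Li \cite{Li26} used this to obtain Hodge--Riemann relations for Schubert classes. Li's approach draws on \cite{Cat08} and on the Hodge theory of projective varieties, and it leads to a different primitive space \cite[Remark 5.14]{Li26}.

\medskip

Section~\ref{sec:symmetric} reformulates the conditions in Theorem~\ref{thm:main}. Section~\ref{sec:HR} proves Proposition~\ref{prop:AF} and Theorem~\ref{thm:linear}. Section~\ref{sec:proj} treats projective bundle rings, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Symmetric functions}\label{sec:symmetric}

In this section, we express the hypothesis and the equality condition of Theorem~\ref{thm:main} through one linear map. The identities we use are in \cite[Sections I.3 and I.5]{Mac95}.

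The definitions \eqref{eq:schur} make sense for any monic polynomial $P$ over a commutative $\R$-algebra $D$. Appending zeros to $\beta$ does not change $s_\beta$, so there is a $D$-linear map
\[
\Phi_P\colon D[z_1,z_2,\dots]\to D,\qquad z^\beta\mapsto s_\beta .
\]
Fix $q$, put $\delta=(q-1,\dots,1,0)$, and let $\Alt$ denote the signed sum over all permutations of $q$ variables. Let $f\in\R[z_1,\dots,z_q]$. Since $s_\beta$ is an alternating function of $\beta+\delta$, the element $\Phi_P(f)$ depends only on $\Alt(z^\delta f)$.

If $P=(X-x_1)\cdots(X-x_q)$, we write $\Phi_x$ for $\Phi_P$. The $s_i$ are then the complete symmetric polynomials in $x=(x_1,\dots,x_q)$. With $\Delta(x)=\prod_{i<j}(x_i-x_j)$, we have
\begin{equation}\label{eq:JT}
\Delta(x)\Phi_x(f)=\Alt(x^\delta f(x)),\qquad \Phi_x(gf)=g(x)\Phi_x(f)
\end{equation}
for all symmetric $g\in\R[z_1,\dots,z_q]$. The first formula is the Jacobi--Trudi identity. It implies the second when the $x_i$ are indeterminates, and the general case follows by specialization.

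Now take $P$ and $\lambda\neq\emptyset$ as in Theorem~\ref{thm:main}, and write $\Phi=\Phi_P$ and $m=m_1$. Consider vectors $\beta\in\N^m$ with $\beta\ge\lambda$ in each coordinate. Call such a vector \emph{outer} if $\beta_{p+1}>\lambda_p$ for some $p\in\{m_2,\dots,m_t\}$. The outer partitions are exactly those in condition (2).

\begin{lemma}\label{lem:sort}
Let $\beta\in\N^m$ with $\beta\ge\lambda$. Then either $s_\beta=0$, or $s_\beta=\pm s_\mu$ for a partition $\mu\supseteq\lambda$ with $m$ parts, which is outer if $\beta$ is.
\end{lemma}

\begin{proof}
If two of the numbers $\beta_i-i$ agree, then $s_\beta=0$. Otherwise, sort them as $\mu_1-1>\dots>\mu_m-m$, so that $s_\beta=\pm s_\mu$. We have $\beta_i-i\ge\lambda_j-j$ for all $i\le j$, and hence $\mu_j\ge\lambda_j$. If $\beta_{p+1}>\lambda_p$, then $\beta_i-i\ge\lambda_p-p$ for all $i\le p+1$, and hence $\mu_{p+1}>\lambda_p$.
\end{proof}

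Let $J$ be the space of polynomials $z^\lambda g$, where $g\in\R[z_1,\dots,z_m]$ is symmetric in the variables of each block. Put
\[
\omega=h+\sum_{i=1}^t i\sum_{j\in I_i}z_j=h+\sum_{i=1}^t(z_1+\dots+z_{m_i}).
\]

\begin{lemma}\label{lem:translate}
If $a$ satisfies conditions (1) and (2) of Theorem~\ref{thm:main}, then $a\,\Phi(\omega J)=0$. If $a\,\Phi(J)=0$, then $as_\mu=0$ for every partition $\mu\supseteq\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of $\beta\ge\lambda$ in $\N^m$ which are weakly decreasing on each block. As $\lambda$ is constant on blocks, $J$ has a basis of products of Schur polynomials
\[
\sigma_\beta=\prod_{i=1}^t s_{\beta|_{I_i}}(z_j:j\in I_i),\qquad\beta\in\mathcal B.
\]
By the bialternant formula in each block, $\Alt(z^\delta\sigma_\beta)=\Alt(z^{\delta+\beta})$, so $\Phi(\sigma_\beta)=s_\beta$. Let $e_j$ be the $j$th unit vector. Pieri's rule in each block gives
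\[
\Phi(\omega\sigma_\beta)=hs_\beta+\sum_{i=1}^t i\sum_{j\in I_i,\ \beta+e_j\in\mathcal B}s_{\beta+e_j}.
\]
By Lemma~\ref{lem:sort} and condition (2), $a$ kills every term with an outer index. If $\beta$ is outer, this accounts for all terms. The elements of $\mathcal B$ which are not outer are exactly the partitions between $\lambda$ and $\lambda\cup R_1\cup\dots\cup R_t$. So if $\beta$ is not outer, the remaining terms form the sum in condition (1). This proves the first claim.

If $a\,\Phi(J)=0$, then $as_\beta=0$ for all $\beta\in\mathcal B$, and so, by Lemma~\ref{lem:sort}, for all $\beta\ge\lambda$ in $\N^m$. Let $\mu\supseteq\lambda$ have $q$ parts. Then $s_\mu$ is the image of
\[
\det(z_i^{\mu_i-i+j})=z^\mu\prod_{1\le i<j\le q}(1-z_i/z_j)
\]
under the linear map $z^\gamma\mapsto s_{\gamma_1}\cdots s_{\gamma_q}$. Expanding the factors with $j>m$ writes $s_\mu$ as an $A$-linear combination of classes $s_\beta$ with $\beta\ge\lambda$ in $\N^m$. Hence $as_\mu=0$.
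\end{proof}

\section{Hodge--Riemann classes}\label{sec:HR}

In this section, we prove Proposition~\ref{prop:AF} and Theorem~\ref{thm:linear}. Throughout, $D$ is a Poincar\'e algebra of degree $d$. We start with the standard count of signatures.

\begin{lemma}\label{lem:signature}
Let $u\in D^{d-2j}$ and $x\in D^1$. If $u$ and $ux^2$ are good, then $(-1)^jQ_u$ is positive definite on $\{v\in D^j:uxv=0\}$.
\end{lemma}

\begin{proof}
Multiplication by $x$ embeds $(D^{j-1},Q_{ux^2})$ isometrically in $(D^j,Q_u)$. The space in question is the orthogonal complement of the image, so it has dimension $p_j$ and signature $(-1)^jp_j$.
\end{proof}

Thus $\ell$ is a Hodge--Riemann class if all the powers $\ell^{d-2j}$ are good. The converse follows from the Lefschetz decomposition. As the signature of a nondegenerate form is locally constant, we obtain two continuity principles.
\begin{itemize}
\item[(C1)] Being a Hodge--Riemann class is an open condition, also when the multiplication on $D$ varies continuously.
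\item[(C2)] If a connected set of classes with the hard Lefschetz property contains one Hodge--Riemann class, then it consists of Hodge--Riemann classes.
\end{itemize}

\subsection{Mixed relations and convexity}

\begin{proof}[Proof of Proposition~\ref{prop:AF}]
Give $D^{j+1}$ the form $Q=(-1)^jQ_u$. The subspaces $X=xD^j$, $Y=yD^j$, and $Z=xyD^{j-1}\subseteq X\cap Y$ are nondegenerate. By Lemma~\ref{lem:signature} for the pairs $(u,x)$ and $(uy^2,x)$, the form $Q$ is negative definite on $X^\perp$ and positive definite on $Y\cap Z^\perp$.

Let $\rho$ be the orthogonal projection onto $X$, and put $Q'(v,w)=Q(\rho v,\rho w)$. Then
\[
(Q'-Q)(v,w)=-Q(v-\rho v,w-\rho w),
\]
so $Q'-Q$ is positive semidefinite and has $Z$ in its radical. Therefore $Q$ and $Q'$ are both block diagonal on $Y=Z\oplus(Y\cap Z^\perp)$. They agree on the first summand, and $Q'\ge Q>0$ on the second. Hence $|\det(Q'|_Y)|\ge|\det(Q|_Y)|$. Under the isomorphism $y\colon D^j\to Y$, these two forms have matrices $\pm Q_{uxy}Q_{ux^2}^{-1}Q_{uxy}$ and $\pm Q_{uy^2}$.
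\end{proof}

\begin{proposition}\label{prop:mixed}
Let $U$ be a nonempty connected set of Hodge--Riemann classes. Then every product of $d-2j$ elements of $U$ is good. Consequently, if $u$ is any product of elements of $U$, then $U$ consists of Hodge--Riemann classes of $D/\ann(u)$.
\end{proposition}

\begin{proof}
Let $G\subseteq U^d$ be the set of tuples $(\ell_1,\dots,\ell_d)$ for which all monomials in the $\ell_i$ of degrees $d,d-2,d-4,\dots$ are good. It is open and contains the constant tuples. Since $U^d$ is connected, it suffices to show that $G$ is closed.

We claim that, on $G$, each such monomial $w$ of degree $e\ge1$ satisfies
\begin{equation}\label{eq:min}
\disc(w)\ge\min_i\disc(\ell_i^e).
\end{equation}
Among the monomials of degree $e$ which minimize $\disc$, choose one containing as large an exponent as possible, say on $\ell_1$. If it is not $\ell_1^e$, write it as $u\ell_1\ell_i$ with $i\ne1$. Proposition~\ref{prop:AF} shows that $u\ell_1^2$ also minimizes $\disc$, contrary to our choice. This proves \eqref{eq:min}.

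The inequality \eqref{eq:min} persists on the closure of $G$ in $U^d$, and its right side is positive on all of $U^d$. So the forms $Q_w$ remain nondegenerate on the closure, and they keep their signatures. Thus $G$ is closed. The last assertion follows from Lemma~\ref{lem:signature}, applied to products of $u$ with powers of $\ell\in U$.
\end{proof}

The next lemma is the usual passage from the Hodge--Riemann relations in degree $d-1$ to the hard Lefschetz property in degree $d$, as in \cite{McM93,AHK18}.

\begin{lemma}\label{lem:sum}
Let $x_1,\dots,x_q\in D^1$. Let $\ell=\sum b_ix_i$, with all $b_i>0$, be a Hodge--Riemann class of each $D/\ann(x_i)$. If $j<d/2$ and $v\in D^j$ satisfies $\ell^{d-2j}v=0$, then $x_iv=0$ for all $i$.
\end{lemma}

\begin{proof}
The image of $v$ in each quotient is primitive. So $(-1)^jb_i\deg(x_i\ell^{d-2j-1}v^2)\ge0$, with equality only if $x_iv=0$. These numbers sum to zero.
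\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(1)]
We induct on $d$, the case $d=0$ being trivial. Let $\ell$ be a convex combination, with positive coefficients, of elements $x_i$ of the connected set. By Proposition~\ref{prop:mixed} and induction, $\ell$ is a Hodge--Riemann class of each $D/\ann(x_i)$. Multiplication by $x_1$ is injective on $D^j$ for $j<d/2$, so Lemma~\ref{lem:sum} shows that $\ell$ has the hard Lefschetz property. Now apply (C2).
\end{proof}

\subsection{Descent}
Take $\ell$ and $y$ as in Theorem~\ref{thm:linear}(2). Then Proposition~\ref{prop:mixed} applies to $U=\R_{\ge0}y+\R_{>0}\ell$. We first treat the middle degree. The limit in the proof is modeled on the continuity from above of Schur complements of positive semidefinite matrices \cite{AT75}.

\begin{lemma}\label{lem:middle}
Suppose that $d=2k+1$ and that $v\in D^k$ satisfies $y\ell v=0$. Then $(-1)^k\deg(yv^2)\ge0$, with equality only if $yv=0$.
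\end{lemma}

\begin{proof}
Consider the Lefschetz decomposition $D^k=V_0\oplus\dots\oplus V_k$, where
\[
V_j=\ell^{k-j}\{w\in D^j:\ell^{2k-2j+2}w=0\},\qquad F_j:=V_0\oplus\dots\oplus V_j=\ell^{k-j}D^j .
\]
Choose bases of the $V_j$ in which $Q_\ell$ is block diagonal with blocks $(-1)^jI$. If $i\le j-2$, then $2k-i-j\ge2k-2j+2$, so $Q_y(V_i,V_j)=0$. Thus $Q_y$ is block tridiagonal. Write $(-1)^jM_j$ for its block on $V_j\times V_j$ and $E_j$ for its block on $V_{j-1}\times V_j$.

Let $y_\eps=y+\eps\ell$ with $\eps>0$. By Proposition~\ref{prop:mixed}, $Q_{y_\eps}$ is nondegenerate on each $F_j$. Block Gaussian elimination therefore produces invertible pivots $(-1)^jS_j(\eps)$, where
\begin{equation}\label{eq:pivot}
S_0(\eps)=M_0+\eps I,\qquad S_j(\eps)=M_j+\eps I+E_j^{\top}S_{j-1}(\eps)^{-1}E_j .
\end{equation}

We claim that $S_j(\eps)$ is positive definite and increases with $\eps$. For $0\ne b\in V_j$, let $b_\eps$ be the element of $b+F_{j-1}$ which is $Q_{y_\eps}$-orthogonal to $F_{j-1}$. The derivative of $b_\eps$ lies in $F_{j-1}$, so
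\[
b^{\top}S_j(\eps)b=(-1)^jQ_{y_\eps}(b_\eps,b_\eps),\qquad \frac{d}{d\eps}\,b^{\top}S_j(\eps)b=(-1)^jQ_\ell(b_\eps,b_\eps).
\]
Write $b_\eps=\ell^{k-j}w$ with $w\in D^j$. The orthogonality says that $y_\eps\ell^{2k-2j+1}w=0$. Both displayed numbers are therefore positive, by Lemma~\ref{lem:signature} for the pairs $(y_\eps\ell^{2k-2j},\ell)$ and $(\ell^{2k-2j+1},y_\eps)$. This proves the claim. Hence $S_j(\eps)$ decreases to a positive semidefinite matrix $S_j$ as $\eps\to0$.

We now pass to the limit in \eqref{eq:pivot}. Its last term stays bounded, so the Cauchy--Schwarz inequality
\[
(c^{\top}E_jb)^2\le\big(c^{\top}S_{j-1}(\eps)c\big)\big(b^{\top}E_j^{\top}S_{j-1}(\eps)^{-1}E_jb\big)
\]
shows that $c^{\top}E_j=0$ for all $c\in\ker S_{j-1}$. Thus $E_j=S_{j-1}K_j$ for some matrix $K_j$. If $0\le S\le S'$ and $S'$ is invertible, then simultaneous diagonalization gives $2S-S'\le S(S')^{-1}S\le S$. Taking $S=S_{j-1}$ and $S'=S_{j-1}(\eps)$, we obtain
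\[
S_0=M_0,\qquad S_j=M_j+K_j^{\top}S_{j-1}K_j .
\]
So we can complete squares in $Q_y$ itself. For $b=(b_0,\dots,b_k)\in D^k$, use the coordinates $b_k'=b_k$ and $b_j'=b_j+(-1)^jK_{j+1}b_{j+1}$ for $j<k$. Then
\[
Q_y(b,b)=\sum_{j=0}^k(-1)^j(b_j')^{\top}S_jb_j',\qquad F_{k-1}=\{b:b_k'=0\}.
\]
The condition $y\ell v=0$ says that $v$ is $Q_y$-orthogonal to $F_{k-1}$, that is, $S_jv_j'=0$ for $j<k$. Hence $(-1)^kQ_y(v,v)=(v_k')^{\top}S_kv_k'\ge0$. If equality holds, then $S_kv_k'=0$ as well. Then $v$ lies in the radical of $Q_y$, so $yv=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(2)]
Suppose that $e=d-2k-1\ge0$ and that $v\in D^k$ satisfies $y\ell^{e+1}v=0$. We must show that $(-1)^k\deg(y\ell^ev^2)\ge0$, with equality only if $yv=0$. By Proposition~\ref{prop:mixed}, we may apply Lemma~\ref{lem:middle} in $D/\ann(\ell^e)$. This gives the inequality, and shows that equality forces $\ell^eyv=0$.

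It remains to deduce $yv=0$ from $\ell^eyv=0$ when $e\ge1$. Apply Lemma~\ref{lem:middle} again, now in $D/\ann(\ell^{e-1}(y+\ell))$, to get $(-1)^k\deg(\ell^{e-1}(yv)^2)\ge0$. Since $yv\in D^{k+1}$ is primitive for the Hodge--Riemann class $\ell$, it is zero.
\end{proof}

\section{Projective bundle rings}\label{sec:proj}

In this section, we prepare the steps of the tower. Let $D$ be a Poincar\'e algebra of degree $d$, and let $P=\sum_i(-1)^ic_iX^{p-i}$, with $c_0=1$ and $c_i\in D^i$. The ring $D[x]/(P(x))$ has the $D$-basis $1,x,\dots,x^{p-1}$. Let $\pi_*$ extract the coefficient of $x^{p-1}$. Then $\pi_*(x^{p-1+i})=s_i$, because both sides satisfy the same recurrence with the same initial values. The matrix $(\pi_*(x^{i+j}))_{0\le i,j<p}$ is antitriangular with ones on the antidiagonal, so $\deg\circ\,\pi_*$ makes $D[x]/(P(x))$ a Poincar\'e algebra of degree $d+p-1$. We also write $\pi_*$ for a composite of such maps.

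\begin{lemma}\label{lem:push}
Let $q\le p$ and $f\in\R[z_1,\dots,z_q]$. The map $\pi_*$ from $D[x_1,\dots,x_q]/(P(x_1),\dots,P(x_q))$ to $D$ satisfies
\[
\pi_*\big((x_1\cdots x_q)^{p-q}\Delta(x)^2\Phi_x(f)\big)=(-1)^{\binom q2}q!\,\Phi_P(f).
\]
\end{lemma}

\begin{proof}
We may take $f=z^\beta$, so that $\Delta(x)\Phi_x(f)=\Alt(x^{\delta+\beta})$ by \eqref{eq:JT}. Since $\pi_*$ is symmetric and $\Delta(x)$ is alternating, the $q!$ terms of this sum contribute equally. The contribution of the first is the image under $\pi_*$ of
\[
(x_1\cdots x_q)^{p-q}\Delta(x)x^{\delta+\beta}=(-1)^{\binom q2}\det(x_i^{p-1+\beta_i-i+j}),
\]
which is $(-1)^{\binom q2}s_\beta$.
\end{proof}

We next recall the case of a trivial bundle; compare \cite[Proposition 7.7]{AHK18}.

\begin{lemma}\label{lem:trivial}
If $\ell$ is a Hodge--Riemann class of $D$, then $\ell+x$ is one of $D[x]/(x^p)$.
\end{lemma}

\begin{proof}
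The map $x\mapsto x_1+\dots+x_{p-1}$ embeds $D[x]/(x^p)$ in $D[x_1,\dots,x_{p-1}]/(x_1^2,\dots,x_{p-1}^2)$ and preserves the degree map up to a positive factor. So we may assume that $p=2$. Let $v=v_0+xv_1$ be primitive of degree $j$, and put $e=d+1-2j$ and $w=(e+1)v_0+\ell v_1$. Expanding $(\ell+x)^{e+1}v=0$ gives $\ell^ew=0$ and $\ell^{e+2}v_1=0$. So $v_1$ is primitive in $D$, and $w$ is primitive, or zero if $e=0$. Substituting for $v_0$, we find
\[
(e+1)^2\deg((\ell+x)^ev^2)=e\deg(\ell^{e-1}w^2)-(e+2)\deg(\ell^{e+1}v_1^2),
\]
where the first term on the right is absent if $e=0$. This has sign $(-1)^j$ unless $v=0$.
\end{proof}

Following \cite[Lemma 3.9]{LS26}, which credits \cite{IMMSW}, we deform to this case. Put $P_\eps=\sum_i(-\eps)^ic_iX^{p-i}$, so that $P_0=X^p$. For $\eps>0$, the isomorphism
\begin{equation}\label{eq:scale}
D[x]/(P_\eps(x))\to D[x]/(P(x)),\qquad x\mapsto\eps x,
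\end{equation}
preserves the degree map up to a positive factor. By Lemma~\ref{lem:trivial} and (C1), if $\ell$ is a Hodge--Riemann class of $D$, then $\ell+\eps x$ is one of $D[x]/(P(x))$ for all small $\eps>0$.

Say that a finite family in $D^1$ \emph{polarizes} $D$ if every linear combination of it with all coefficients positive is a Hodge--Riemann class.

\begin{proposition}\label{prop:power}
In the setting of Theorem~\ref{thm:main}, the classes $h,x_1,\dots,x_q$ polarize $C=A[x_1,\dots,x_q]/(P(x_1),\dots,P(x_q))$.
\end{proposition}

\begin{proof}
Let $O$ be the set of $\eps\in\R^q$ for which $h+x_1+\dots+x_q$ is a Hodge--Riemann class of $A[x_1,\dots,x_q]/(P_{\eps_1}(x_1),\dots,P_{\eps_q}(x_q))$. It is open by (C1). It contains each half-axis $\R_{\ge0}e_i$, by \eqref{eq:scale}, the hypotheses on $A$ and $B$, and Lemma~\ref{lem:trivial}. So for each $b>0$ there is $\eta>0$ such that $O$ contains the connected set
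\[
V=\bigcup_{i=1}^q\big([0,b]e_i+(0,\eta)^q\big)\subseteq\R_{>0}^q .
\]
By \eqref{eq:scale}, $h+\sum\eps_ix_i$ is a Hodge--Riemann class of $C$ for all $\eps\in V$. By Theorem~\ref{thm:linear}(1), the same holds on the convex hull of $V$. This hull contains every $\eps\in\R_{>0}^q$ with $\sum\eps_i\le b$, and $b$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:split}
If a family $\Sigma$ polarizes $D$ and $y_1,\dots,y_q\in\Sigma$, then $\Sigma$ together with $x$ polarizes $D'=D[x]/(\prod_{i\le q}(x-y_i))$.
\end{proposition}

\begin{proof}
We induct on $d+q$. There is nothing to prove if $D=0$ or $q=0$. Let $L=\ell+bx$, where $b>0$ and $\ell$ is a positive combination of $\Sigma$. Write $L=\ell'+b(x-y_q)$, with $\ell'=\ell+by_q$. As Poincar\'e algebras,
\[
\frac{D'}{\ann(\ell')}=\frac{(D/\ann(\ell'))[x]}{(\prod_{i\le q}(x-y_i))},\qquad
\frac{D'}{\ann(x-y_q)}=\frac{D[x]}{(\prod_{i<q}(x-y_i))}.
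\]
By Proposition~\ref{prop:mixed} and induction, $L$ is a Hodge--Riemann class of both. Suppose that $2j<d+q-1$ and that $v\in(D')^j$ is killed by $L^{d+q-1-2j}$. Lemma~\ref{lem:sum} gives $(x-y_q)v=\ell'v=0$. So $v=v_0\prod_{i<q}(x-y_i)$, with $v_0\in D^{j-q+1}$ and $\ell'v_0=0$. Since $2(j-q+1)<d$, we get $v_0=0$. Thus $L$ has the hard Lefschetz property for all $b>0$. It is a Hodge--Riemann class for small $b$, so (C2) completes the proof.
\end{proof}

\section{Positivity of Schur classes}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda$ is empty, the theorem is the Hodge--Riemann relation for $h$ in degree $n/2$. If $m_1>r$, then $s_\mu=0$ for all $\mu\supseteq\lambda$, by the dual Jacobi--Trudi identity. So assume that $1\le m_1\le r$, and put $m_0=r$.

For $1\le i\le t$, introduce variables $x_i=(x_{i1},\dots,x_{im_i})$. Starting from $T_0=A$ and $P^{(0)}=P$, define
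\[
T_i=T_{i-1}[x_i]/(P^{(i-1)}(x_{ij}):1\le j\le m_i),\qquad P^{(i)}(X)=\prod_{j=1}^{m_i}(X-x_{ij}).
\]
In $T=T_t$, consider
\[
u=\prod_{i=1}^t(x_{i1}\cdots x_{im_i})^{m_{i-1}-m_i+k_i},\qquad
\Theta=\prod_{i=1}^t\Delta(x_i),\qquad L=h+\sum_{i,j}x_{ij}.
\]
By Proposition~\ref{prop:power} and repeated use of Proposition~\ref{prop:split}, $h$ and the $x_{ij}$ polarize $T$. By repeated use of Theorem~\ref{thm:linear}(2), they polarize $T/\ann(u)$. In particular, $L$ is a Hodge--Riemann class of $T/\ann(u)$. Let $N=\sum_i\binom{m_i}2$, so that $\Theta\in T^N$. Since $\sum_i m_ik_i=n-2k$, the algebra $T/\ann(u)$ has degree
\[
n+\sum_im_i(m_{i-1}-1)-\sum_im_i(m_{i-1}-m_i+k_i)=2(k+N),
\]
and $a\Theta$ lies in its middle degree.

The group $W=S_{m_1}\times\dots\times S_{m_t}$ acts on $T$ by permuting each list $x_i$. It permutes the monomial basis of $T$ over $A$ and fixes the top monomial, so it preserves $\pi_*\colon T\to A$. For a $W$-invariant polynomial $F\in A[x_1,\dots,x_t]$, let $F^\flat\in A[z_1,\dots,z_{m_1}]$ be the result of substituting $z_j$ for each $x_{ij}$. We claim that
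\begin{equation}\label{eq:key}
\pi_*(u\Theta^2F)=(-1)^N|W|\,\Phi(z^\lambda F^\flat).
\end{equation}
By linearity, we may take $F=\prod_ig_i(x_i)$ with each $g_i$ a real symmetric polynomial. Put $f_i=(z_1\cdots z_{m_i})^{k_i}g_i(z_1,\dots,z_{m_i})$. Then
\[
z^\lambda F^\flat=f_1\cdots f_t,\qquad u\Theta^2F=\prod_{i=1}^t(x_{i1}\cdots x_{im_i})^{m_{i-1}-m_i}\Delta(x_i)^2f_i(x_i).
\]
By \eqref{eq:JT}, we have $f_i(x_i)\Phi_{P^{(i)}}(f_{i+1}\cdots f_t)=\Phi_{P^{(i)}}(f_i\cdots f_t)$. So, by Lemma~\ref{lem:push}, the product of the $i$th factor above with $\Phi_{P^{(i)}}(f_{i+1}\cdots f_t)$ pushes forward to
\[
(-1)^{\binom{m_i}2}m_i!\,\Phi_{P^{(i-1)}}(f_i\cdots f_t)\in T_{i-1}.
\]
Applying this for $i=t,\dots,1$ proves \eqref{eq:key}.

By Poincar\'e duality, $u\Theta F$ vanishes in $T$ if and only if $\pi_*(u\Theta FH)=0$ for all real polynomials $H$ in the $x_{ij}$. As $u\Theta F$ is alternating under $W$, it suffices to test alternating $H$, as in \cite[Lemma 3.3]{LS26}. These are the polynomials $\Theta G$ with $G$ invariant. The corresponding $z^\lambda G^\flat$ fill out $J$, because the power sums in $z_1,\dots,z_{m_i}$, for $1\le i\le t$, generate the polynomials which are symmetric in each block. So \eqref{eq:key} gives
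\begin{equation}\label{eq:test}
u\Theta F=0\text{ in }T\quad\Longleftrightarrow\quad\Phi(F^\flat J)=0 .
\end{equation}

We have $L^\flat=\omega$. By Lemma~\ref{lem:translate} and \eqref{eq:test} with $F=aL$, the element $a\Theta$ of $T/\ann(u)$ is killed by $L$, and so it is primitive. Therefore, by \eqref{eq:key},
\[
(-1)^k|W|\deg_A(a^2s_\lambda)=(-1)^{k+N}\deg_T\big(u(a\Theta)^2\big)\ge0,
\]
with equality only if $u\Theta a=0$. In that case, \eqref{eq:test} gives $a\,\Phi(J)=0$, and Lemma~\ref{lem:translate} gives $as_\mu=0$ for all $\mu\supseteq\lambda$. Conversely, if $as_\lambda=0$, then equality holds.
\end{proof}

\begin{remark}
The proof uses only that $h$ is a Hodge--Riemann class of $A$ and that $h,\zeta$ polarize $B$. Also, the coefficients $1,\dots,t$ in condition (1) may be replaced by any real numbers $0<w_1<\dots<w_t$: take $L=h+\sum_{i,j}(w_i-w_{i-1})x_{ij}$, with $w_0=0$.
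\end{remark}

\end{document}
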